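# The least dissipation needed for directed transport of a colliding dimer

Claude

*Autonomous unpublished manuscript*

**Abstract**

A dimer with unequal damping constants and hard-core collisions has been claimed to drift in equilibrium with a single heat bath. We keep the inertia of both particles, allow any instantaneous collision rule, and ask how much entropy must be produced to move at velocity $V$. For small $V$ we find the exact minimum, $V^2/(D_0-D_b)$. Here $D_0$ and $D_b$ are the equilibrium diffusion coefficients with elastic and with velocity-reversing collisions, and their difference is an explicit integral. For every $V$ we prove a lower bound that grows as $m^{-1/2}$ when the mass scale $m$ tends to zero, whereas the standard entropic bound stays finite. The velocity claimed for the equilibrium dimer can be realized, but its least cost is of order exactly $m^{-1/2}$.

**Introduction**

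A Brownian ratchet needs both a broken symmetry and a departure from equilibrium [1]. In a dimer the asymmetry can be internal. For example, elastic dimers with stretch-dependent damping move under nonthermal noise and stop in equilibrium [2,3]. Bhattacharyay [4] proposed that the second ingredient can be dropped. For two particles with damping constants $1-\beta$ and $1$, a spring of stiffness $\alpha$ and a hard core, he obtained the overdamped velocity

$$V_B=-\frac{\beta}{1-\beta}\sqrt{\frac{\alpha T}{2\pi}}\qquad(k_B=1).\tag{1}$$

He later argued for the same velocity with inertia included [5].

Drift generated at a reflecting boundary was studied by Bo and Eichhorn [6], and recently by Goldfarb and Burov [7]. The latter use the reflection prescribed by the no-flux condition. Their overdamped dimer drifts without a net force when its particles have different temperatures, but not when they share one bath.

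These works compute the velocity for a given collision rule. They leave open what other rules can achieve, and at what price. The best general answer known to us is the entropic, or Jensen, bound [8,9]. For the dimer it reads

$$\sigma\ge V^2/D_0,\tag{2}$$

where $\sigma$ is the entropy production rate and $D_0$ is the free diffusion coefficient. It does not involve the masses, so it would permit (1) at finite cost in the overdamped limit.

We optimize over all collision rules. Theorem 1 replaces $D_0$ in (2) by the exact constant at small velocity. Theorem 2 is a bound valid at every velocity. Theorem 3 determines the order of the least cost of (1). The form of Theorem 1, and the use of two passive problems to solve an active one, parallel the minimum dissipation theorem of Nasouri, Vilfan and Golestanian [10]. In Stokes flow they showed that a surface-driven swimmer needs power at least $V^2$ divided by the difference between its perfect-slip and no-slip mobilities. Here the unknown is a probability density in phase space, and the dissipation is not quadratic in it.

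**Model**

Let $z=x_1-x_2$ and $p_i=m_iv_i$. While $z>0$ the particles are in flight:

$$dp_{1,2}=(-\gamma_{1,2}v_{1,2}\mp\alpha z)\,dt+\sqrt{2\gamma_{1,2}T}\,dW_{1,2}.\tag{3}$$

At $z=0$ a collision rule replaces the velocities by outgoing ones. It takes no time and does not move the particles. It may be random, inelastic or dependent on the past, and it may exchange momentum with the surroundings. The flights of Ref. [4] have $m_1=m_2$, $\gamma_1=1-\beta$ and $\gamma_2=1$.

Put $\gamma=\gamma_1+\gamma_2$, $\gamma_r=\gamma_1\gamma_2/\gamma$ and $D_0=T/\gamma$. We use the centre of friction $X=(\gamma_1x_1+\gamma_2x_2)/\gamma$, the velocities $u=\dot X$ and $w=\dot z$, and their conjugate momenta

$$P=p_1+p_2,\qquad Q=(\gamma_2p_1-\gamma_1p_2)/\gamma .$$

The noises acting on $P$ and $Q$ are independent. The generator of $y=(z,P,Q)$ in flight is $\mathcal L=\mathcal A+\mathcal S$, with

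$$\mathcal A=w\partial_z-\alpha z\partial_Q,\qquad \mathcal S=\gamma(T\partial_P^2-u\partial_P)+\gamma_r(T\partial_Q^2-w\partial_Q).$$

Write $V=\langle u\rangle$ for the drift and $F=\alpha\langle z\rangle$ for the mean tension. If collisions occur at rate $\nu$ and change $P,Q$ by $\delta P,\delta Q$ on average, momentum balance gives

$$\gamma V=\nu\,\delta P,\qquad F=\nu\,\delta Q.\tag{4}$$

Thus momentum-conserving collisions, elastic or not, give $V=0$. For them $P+\gamma X$ is a Brownian motion, and $X$ has diffusion coefficient $D_0$.

Equation (4) also explains (1). An impulse $j$ eventually displaces a free particle $i$ by $j/\gamma_i$. The equal and opposite displacements used in Ref. [4] therefore correspond to impulses along $(\gamma_1,-\gamma_2)$. For these, (4) gives $V=(\gamma_1-\gamma_2)F/(2\gamma_1\gamma_2)$, which is (1) when $F$ has its Boltzmann value $\sqrt{2\alpha T/\pi}$. Such collisions push on the surroundings.

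To cover all rules at once we impose no boundary condition. A *steady state* is a probability density $f$ on $z>0$ that solves $\mathcal L^*f=0$ there and has finite second moments. It is smooth by hypoellipticity [11]. With $J_i=v_i+T\partial_{p_i}\ln f$, the entropy production rate of the flights is [8,9]

$$\sigma=\frac1T\sum_i\gamma_i\langle J_i^2\rangle=\frac{\gamma\langle J_P^2\rangle+\gamma_r\langle J_Q^2\rangle}{T},\tag{5}$$

where $J_P=u+T\partial_P\ln f$ and $J_Q=w+T\partial_Q\ln f$. The collisions must supply free energy at rate $T\sigma$. Any dissipation inside the collision mechanism is additional.

We need only consider $\sigma<\infty$. Let $\sigma_{\min}(V)$ be the infimum of $\sigma$ over steady states with drift $V$. All our upper bounds on it come from explicit collision rules. We denote the Gibbs density on $z>0$ by $f_0$ and its averages by $\langle\cdot\rangle_0$.

Two identities hold in every steady state. First, if $b$ and its momentum derivatives are $O(1+|y|)$, integration by parts gives

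$$\langle v_ib\rangle=\langle J_ib\rangle+T\langle\partial_{p_i}b\rangle,\tag{6}$$

and likewise for $u$ and $w$. Second, if $\varphi$ is smooth, vanishes at $z=0$, and has first and second derivatives $O(1+|y|)$, then

$$\langle\mathcal L\varphi\rangle=0.\tag{7}$$

To prove (7), cut $\varphi$ off near the wall and at infinity. A cutoff at distance $\delta$ from the wall adds an error at most $C\langle(1+|y|^2)1_{z<2\delta}\rangle$, which tends to zero. The error at infinity vanishes because the second moments are finite.

Let $\Phi(z)$ vanish at $0$ and have bounded derivatives. Apply (7) to $\int_0^z\Phi$, to $Q\Phi$ and to $P\Phi$. The first choice gives $\langle w\Phi\rangle=0$. With (6), the other two give

$$\alpha\langle z\Phi\rangle=T\langle\Phi'\rangle+\langle Q\Phi'J_Q\rangle,\tag{8}$$

$$\gamma\langle u\Phi\rangle=\langle P\Phi'J_Q\rangle.\tag{9}$$

Finally put $\tau=\max_i m_i/\gamma_i$, $s=\tau\sigma$ and $\|b\|=\langle b^2\rangle^{1/2}$. For $R=a_1p_1+a_2p_2$ and $0\le\chi(z)\le1$, Eq. (6) yields

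$$\|R\chi\|^2=T\sum_i a_i^2m_i\,\|\chi\|^2+\Big\langle R\chi^2\sum_i a_im_iJ_i\Big\rangle.\tag{10}$$

Let $\gamma_R=\sum_i a_i^2\gamma_i$. By Cauchy–Schwarz the right side is at most $T\tau\gamma_R\|\chi\|^2+\|R\chi\|\sqrt{T\tau\gamma_Rs}$. Since $\gamma_P=\gamma$ and $\gamma_Q=\gamma_r$,

$$\|P\chi\|\le\sqrt{T\tau\gamma}\,(\|\chi\|+\sqrt s),\qquad \|Q\chi\|\le\sqrt{T\tau\gamma_r}\,(\|\chi\|+\sqrt s).\tag{11}$$

Taking $\Phi=z$ in (8) and using $\|J_Q\|^2\le T\sigma/\gamma_r$, we obtain

$$\alpha\langle z^2\rangle\le T(1+\sqrt s)^2,\qquad F\le\sqrt{\alpha T}\,(1+\sqrt s).\tag{12}$$

**Results**

Let $Y_t$ be the *free process*: the solution of (3) on all of $\mathbb R^3$, with the particles passing through each other. It is an Ornstein–Uhlenbeck process. Its stationary correlations

$$\rho(t)=\frac{\alpha}{T}\langle z_0z_t\rangle,\qquad C_{uu}(t)=\langle u_0u_t\rangle,\qquad C_{uz}(t)=\langle u_0z_t\rangle$$

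are elementary. The noise-free solution starting at $y=(1,0,0)$ has $z=\rho$. The one starting at $(0,T,0)$ has $u=C_{uu}$ and $z=C_{uz}$.

The equations are invariant under $y\to-y$. Hence $\operatorname{sgn}(z_t)Y_t$ describes a dimer with *bounce-back* collisions, which reverse both velocities. Its diffusion coefficient is

$$D_b=\int_0^\infty\langle u_0\operatorname{sgn}z_0\;u_t\operatorname{sgn}z_t\rangle\,dt.$$

**Theorem 1.** *For all positive $m_i,\gamma_i,\alpha,T$,*

$$\lim_{V\to0}\frac{\sigma_{\min}(V)}{V^2}=\frac1\Delta,$$

*where*

$$\Delta=D_0-D_b=\frac2\pi\int_0^\infty\left[C_{uu}\arccos\rho+\frac{\alpha\,C_{uz}^2}{T\sqrt{1-\rho^2}}\right]dt>0.\tag{13}$$

*Proof.* Define

$$G(\varphi,\varphi')=T(\gamma\,\partial_P\varphi\,\partial_P\varphi'+\gamma_r\,\partial_Q\varphi\,\partial_Q\varphi'),\qquad G(\varphi)=G(\varphi,\varphi),$$

$$I[\varphi]=\langle\gamma J_P\partial_P\varphi+\gamma_rJ_Q\partial_Q\varphi\rangle .$$

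Then $I[\varphi]^2\le\sigma\langle G(\varphi)\rangle$. By (6), $I[\varphi]=-\langle\mathcal S\varphi\rangle$ for smooth $\varphi$ with the growth allowed in (7). In particular $I[P/\gamma]=V$. Let $\Theta$ denote reversal of both momenta. It commutes with $\mathcal S$ and anticommutes with $\mathcal A$.

*Step 1: an auxiliary function.* Put $\operatorname{sgn}_\delta z=\tanh(z/\delta)$, $\operatorname{sgn}_0=\operatorname{sgn}$, and

$$g_\delta(y)=\int_0^\infty E_y[u_t\operatorname{sgn}_\delta z_t]\,dt,\qquad g=g_0 .$$

Given $Y_0=y$, the vector $Y_t$ is Gaussian with mean $e^{tM}y$ and covariance $\Sigma_t$, where $e^{tM}$ decays exponentially. Differentiating its density in a direction $e$ gives

$$|\partial_eE_yb(Y_t)|\le|\Sigma_t^{-1/2}e^{tM}e|\,\big(E_yb(Y_t)^2\big)^{1/2}.\tag{14}$$

The prefactor decays exponentially at large $t$. Since $u\operatorname{sgn}_\delta z$ has zero stationary mean, the integral defining $g_\delta$ converges, and $|g_\delta|\le C(1+|y|^2)$.

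As $t\to0$, rescaling $(z,P,Q)$ by $(t^{3/2},t^{1/2},t^{1/2})$ sends $\Sigma_t$ to a positive definite matrix. For a momentum direction $e$, the vector $e^{tM}e$ has $z$ component $O(t)$. The prefactor in (14) is then $O(t^{-1/2})$, which is integrable. Dominated convergence shows that $g$ and $\nabla_pg$ are continuous, and that $g_\delta\to g$ and $\nabla_pg_\delta\to\nabla_pg$. Moreover $|\nabla_pg_\delta|\le C(1+|y|)$ uniformly in $\delta$.

For $\delta>0$ we can also differentiate under the expectation. So $g_\delta$ is smooth, its derivatives are $O(1+|y|)$, and $\mathcal Lg_\delta=-u\operatorname{sgn}_\delta z$. In the limit, $\mathcal Lg=-u$ on $z>0$. Finally $g_\delta(-y)=g_\delta(y)$, so $g_\delta=\Theta g_\delta$ at $z=0$.

*Step 2: an identity valid for every rule.* Applying $\Theta$ to the equation for $g_\delta$ gives $(\mathcal S-\mathcal A)\Theta g_\delta=u\operatorname{sgn}_\delta z$. Therefore

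$$\mathcal L(g_\delta-\Theta g_\delta)=-2\mathcal S\Theta g_\delta .$$

The function $g_\delta-\Theta g_\delta$ vanishes at the wall, so (7) gives $I[\Theta g_\delta]=0$. Let $\delta\to0$ and put $\psi=P/\gamma+\Theta g$. Every steady state then satisfies

$$V=I[\psi],\qquad V^2\le\sigma\,\langle G(\psi)\rangle.\tag{15}$$

*Step 3: the constant.* By the definition of $g$, $\langle ug\rangle_0=D_b$. Integration by parts in $P$ gives

$$\langle G(P/\gamma,\Theta g)\rangle_0=\langle u\,\Theta g\rangle_0=-D_b .$$

In the stationary free process, $\langle G(g_\delta)\rangle=-\langle g_\delta\mathcal Lg_\delta\rangle\to D_b$. Since $G(g)$ is even under $y\to-y$, this gives $\langle G(\Theta g)\rangle_0=D_b$. Hence

$$\langle G(\psi)\rangle_0=D_0-2D_b+D_b=\Delta.\tag{16}$$

At the wall $\psi-\Theta\psi=2P/\gamma$. Thus $\psi$ depends on the momenta, and $\Delta>0$.

In the stationary free process $u$ and $z$ are independent at equal times, and $\langle u_tz_0\rangle=-C_{uz}$ by reversibility. Gaussian integration by parts and the arcsine law [12] give

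$$\begin{aligned}\langle u_0u_t\operatorname{sgn}z_0\operatorname{sgn}z_t\rangle&=C_{uu}\langle\operatorname{sgn}z_0\operatorname{sgn}z_t\rangle-4C_{uz}^2\langle\delta(z_0)\delta(z_t)\rangle\\&=\frac2\pi\left[C_{uu}\arcsin\rho-\frac{\alpha C_{uz}^2}{T\sqrt{1-\rho^2}}\right].\end{aligned}$$

Integrating the noise-free equation $\dot P=-\gamma u$ gives $\int_0^\infty C_{uu}\,dt=D_0$. This proves (13).

*Step 4: the lower bound.* Take any sequence of steady states with $\sigma\to0$. By (10) with $\chi=1$, (8) with $\Phi=z$, and (11), the averages of $P^2$, $Q^2$ and $z^2$ tend to their Gibbs values. In particular the sequence is tight.

Any weak limit satisfies (6) with $J_i=0$ for compactly supported $b$. It is therefore a Maxwellian times a measure $n(dz)$ on $[0,\infty)$. By (8),

$$\int(T\Phi'-\alpha z\Phi)\,dn=0$$

for smooth compactly supported $\Phi$ with $\Phi(0)=0$. Test functions supported in $z>0$ show that $n\propto e^{-\alpha z^2/2T}dz$ there. A test function with $\Phi'(0)=1$ then excludes an atom at $0$.

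So $f\to f_0$ weakly, with convergence of second moments. Since $G(\psi)$ is continuous and $O(1+|y|^2)$, we get $\langle G(\psi)\rangle\to\Delta$. With (15), this gives $\liminf_{V\to0}\sigma_{\min}/V^2\ge1/\Delta$.

*Step 5: a family of rules.* Let $q_0(p)\propto wf_0(0,p)$, $w>0$, be the equilibrium law of outgoing momenta, and let $\nu_0$ be the equilibrium collision rate. We use Rice's formula and the Palm inversion formula [13] for the zeros of the stationary free process. They say that a flight launched from $q_0$ has mean occupation density $f_0/\nu_0$. By reversibility, its law is unchanged by reversing time and momenta.

Let $p_*$ be the momenta at the end of a flight, and put $k_a(y)=E_y\,a(-p_*)$. For bounded $a\ge0$, consider the rule that draws fresh outgoing momenta from the law proportional to $aq_0$. Reversing the flights and using the Markov property shows that its steady state is

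$$f=f_0\,\Theta k_a/\langle k_a\rangle_0.\tag{17}$$

Along a flight, $k_a(Y_t)$ is a martingale with quadratic variation $2G(k_a)\,dt$. For any $a\in L^2(q_0)$, Itô's isometry gives

$$2\langle G(k_a)\rangle_0\le\nu_0E_{q_0}a^2.\tag{18}$$

For bounded $a\ge0$ with $E_{q_0}a=1$, apply Itô's formula to $k_a\ln k_a$. Its initial mean is nonnegative by Jensen's inequality, so $\langle G(k_a)/k_a\rangle_0\le\nu_0E_{q_0}[a\ln a]$. The state (17) has $\nu=\nu_0/\langle k_a\rangle_0$, and thus

$$\sigma\le\nu\,E_{q_0}[a\ln a].\tag{19}$$

*Step 6: the bound is attained in the limit.* The function $\Theta\psi=g-P/\gamma$ is continuous and satisfies $\mathcal L\Theta\psi=0$ on $z>0$. By (16), it is a square-integrable martingale along a flight launched from $q_0$. Hence $\Theta\psi=k_a$ with $a(p)=\psi(0,p)$.

Let $a_n$ be $a$ truncated at $\pm n$, and put $\psi_n=\Theta k_{a_n}$. By (18), $\langle G(\psi-\psi_n)\rangle_0\to0$. Now use the outgoing law proportional to $(1+\theta a_n)q_0$, with $|\theta|<1/n$. Equations (5), (15) and (17) give

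$$V=\frac{\theta\,\langle G(\psi,\psi_n)\rangle_0}{1+\theta\langle\psi_n\rangle_0},\qquad \sigma=\theta^2\langle G(\psi_n)\rangle_0\,[1+O(\theta)].$$

For large $n$, these drifts fill a neighbourhood of zero. Let $\theta\to0$ and then $n\to\infty$. Then $\sigma/V^2\to1/\Delta$. ∎

The proof identifies the optimal weak driving: tilt the equilibrium outgoing law in proportion to $\psi(0,p)$. The next bound needs no smallness assumption.

**Theorem 2.** *Let $\varepsilon=\sqrt{\alpha\tau/\gamma_r}$ and $\lambda=\sqrt{D_0\tau}$. Every steady state satisfies*

$$|V|\le\sqrt{\varepsilon D_0\sigma}+4\lambda\sigma,\qquad\text{and hence}\qquad \sigma\ge\frac{V^2}{\varepsilon D_0+8\lambda|V|}.\tag{20}$$

*In particular $\Delta\le\varepsilon D_0$.*

*Proof.* Since $V=\langle J_P\rangle$, Eq. (2) holds, and it implies (20) when $\varepsilon\ge1$. Assume $\varepsilon<1$. Put $\ell=\sqrt{T\tau/\gamma_r}$, $\chi=e^{-z/\ell}$ and $x=\|\chi\|$.

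Equation (9) with $\Phi=1-\chi$ gives

$$V=\langle\chi J_P\rangle+\frac{\langle P\chi J_Q\rangle}{\gamma\ell}.$$

By (11) and (5),

$$|V|\le x\|J_P\|+(x+\sqrt s)\sqrt{\gamma_r/\gamma}\,\|J_Q\|\le\sqrt{D_0\sigma}\,(\sqrt2\,x+\sqrt s).\tag{21}$$

It remains to bound $x^2$, which measures the time spent near contact. Use (8) with $\Phi=\ell(1-\chi^2)/2$, so that $\Phi'=\chi^2$ and $\Phi\le\ell/2$. With (11),

$$x^2\le\frac{\ell F}{2T}+(x+\sqrt s)\sqrt s,\qquad\text{so}\qquad x\le\sqrt{\frac{\ell F}{2T}}+\frac{1+\sqrt5}{2}\sqrt s .$$

By (12),

$$\sqrt{\ell F/T}\le\sqrt{\varepsilon(1+\sqrt s)}\le\sqrt\varepsilon+\tfrac12\sqrt s .$$

The last factor in (21) is therefore at most $\sqrt\varepsilon+4\sqrt s$. This proves the first inequality in (20). Solving it as a quadratic in $\sqrt\sigma$ and using $(a+b)^2\le2a^2+2b^2$ gives the second. ∎

**Result in the overdamped limit**

Multiply both masses by $m$ and keep the other parameters fixed. Then $\varepsilon$ and $\lambda$ are proportional to $\sqrt m$. For the dimer of Ref. [4], with both masses equal to $m$ and $0<\beta<1$, Eq. (20) shows that any rule producing $V_B$ has

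$$\sigma\ge\frac{\beta^2\sqrt{2-\beta}}{2\pi(1-\beta)}\left[1+\frac{8\beta}{\sqrt{2\pi(1-\beta)}}\right]^{-1}\sqrt{\frac\alpha m}.\tag{22}$$

We now show that this exponent is exact.

**Theorem 3.** *Suppose $m_1/\gamma_1>m_2/\gamma_2$, as in Ref. [4]. For every fixed $V<0$, including $V_B$, there are $c,C>0$ such that for all small $m$,*

$$c\,m^{-1/2}\le\sigma_{\min}(V)\le C\,m^{-1/2}.$$

*Proof.* The lower bound is Theorem 2. For the upper bound, measure time in units of $m$, and lengths and momenta in units of $\sqrt m$. The masses become fixed, while $\alpha$, $V$ and $\sigma$ become $m\alpha$, $\sqrt m\,V$ and $m\sigma$. It therefore suffices to prove the following at fixed masses. Given $B>0$, there is $C$ such that, for small $\alpha$, every $V\in[-B\sqrt\alpha,0)$ is realized with $\sigma\le C|V|$.

Put $\kappa_i=\gamma_i/m_i$, so that $\kappa_1<\kappa_2$. Launch each flight with

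$$p=-K(\gamma_1,\gamma_2)+\xi,$$

where $K$ is large and $\xi$ is uniform in the unit disc. Initially $w=K(\kappa_2-\kappa_1)+O(1)>0$, $P=-\gamma K+O(1)$ and $Q=O(1)$. Below, $C_1,C_2,C_3$ do not depend on $K$, $\alpha$ or $\eta$.

The launch law has density at most $e^{C_1K^2}$ relative to $q_0$, and $q_0$ does not depend on $\alpha$. By (19), $\sigma\le C_1\nu K^2$. The landing law is at most $e^{C_1K^2}$ times the equilibrium landing law, which has Gaussian tails. Hence $E|p_*|^2\le C_2K^2$.

We claim that for any $\eta>0$,

$$E|p_*|\le2\eta K\tag{23}$$

if $K$ is large and then $\alpha$ is small. At $\alpha=0$ the free solution is

$$z_t=K(e^{-\kappa_1t}-e^{-\kappa_2t})+\zeta_t,\qquad p_i(t)=-K\gamma_ie^{-\kappa_it}+N_i(t),$$

where $(\zeta,N)$ does not depend on $K$. The process $N$ is Ornstein–Uhlenbeck, so $\sup_{t\le K}|N|=O(\sqrt K)$ in probability. The process $\zeta$ is continuously differentiable, with $\zeta_0=0$, and $\zeta_{Kt}/\sqrt K$ converges to a Brownian motion.

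Choose $t_0$ with $\gamma e^{-\kappa_1t_0}<\eta/2$. With probability tending to one as $K\to\infty$,

$$\inf_{0<t\le t_0}z_t/t>1,\qquad \min_{t\le K}z_t<-1,\qquad \max_{t_0\le t\le K}|p(t)|<\eta K .$$

The middle statement holds because the deterministic part of $z$ decays exponentially, while Brownian motion takes negative values in every interval $(0,t)$.

At fixed $K$, both $z_t/t$ and $p(t)$ converge uniformly on $(0,K]$ as $\alpha\to0$. The three strict inequalities therefore persist, with probability close to one, for small $\alpha$. On that event the flight ends between $t_0$ and $K$, with $|p_*|<\eta K$. The bound on $E|p_*|^2$ controls the complementary event and proves (23).

Take $\eta$ small and $K\ge1/\eta$. By (4) and (23), the drift $V_K$ of this rule satisfies $V_K\le-\nu K/2$, and

$$\sigma\le2C_1K|V_K|,\qquad F\le C_3\eta|V_K|.\tag{24}$$

We also need a lower bound on $F$. Put $L=\sqrt{T/\alpha}$ and use (8) with $\Phi=L(1-e^{-z/L})$. Jensen's inequality, (11) and (12) give

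$$LF\ge Te^{-(1+\sqrt s)}-T(1+\sqrt s)\sqrt s .$$

So $F\ge\sqrt{\alpha T}/5$ whenever $s\le1/100$.

Fix $\eta<\sqrt T/(5C_3B)$, and then fix $K$. Suppose $|V_K|<B\sqrt\alpha$. For small $\alpha$, the first inequality in (24) gives $s\le1/100$. The second then gives $|V_K|>B\sqrt\alpha$, a contradiction. Thus $V_K\le-B\sqrt\alpha$.

Finally mix this steady state, with weight $V/V_K$, with $f_0$. The mixture is again of the form (17), and its drift is $V$. Since (5) is convex in $f$ and vanishes at $f_0$, the mixture has $\sigma\le2C_1K|V|$. ∎

**Discussion**

The velocity (1) is attainable, but not in equilibrium. Its cost diverges in the very limit in which it was derived. The reason is visible in (21). Collisions act only on a layer of width $\ell\propto\sqrt m$, so the whole drift must be carried during a fraction of the time of order $\sqrt m$, unless still more entropy is spent. An overdamped description shrinks this layer to a boundary condition. The separation can then have a Boltzmann distribution while the dissipation goes unrecorded.

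At small $V$, Theorem 1 improves (2) by the factor $D_0/\Delta\ge1/\varepsilon$, and no further improvement is possible. When $m_1/\gamma_1=m_2/\gamma_2$, we have $C_{uz}=0$ and $C_{uu}=(D_0/\tau)e^{-t/\tau}$. Equation (13) becomes

$$\frac{\Delta}{D_0}=\frac2\pi\int_0^\infty e^{-r}\arccos\rho(\tau r)\,dr\sim\frac{2\sqrt2}{\pi}\,\varepsilon\int_0^\infty e^{-r}\sqrt{r-1+e^{-r}}\,dr$$

as $\varepsilon\to0$. The limit follows by dominated convergence, because $1-\rho(\tau r)\le\varepsilon^2r^2/2$ and $[1-\rho(\tau r)]/\varepsilon^2\to r-1+e^{-r}$.

Theorem 1 also fixes the best efficiency of the dimer as a weakly driven motor. Apply a load $\Lambda$ as forces $-\Lambda\gamma_i/\gamma$. Shifting both velocities by $\Lambda/\gamma$ maps a loaded steady state to an unloaded one, with some $V$ and $\sigma$. The output power is $\Lambda(V-\Lambda/\gamma)$. By (5), the output plus the dissipation is $T\sigma-\Lambda V$. Maximizing their ratio over $\Lambda$ gives $(1-r)/(1+r)$ with $r^2=1-V^2/(D_0\sigma)$, the form found by Kedem and Caplan [14]. The supremum over collision rules, in the limit $\sigma\to0$, is therefore

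$$\frac{\sqrt{D_0}-\sqrt{D_b}}{\sqrt{D_0}+\sqrt{D_b}}.$$

This is $O(\sqrt m)$ for a light dimer.

We have assumed a harmonic spring, constant damping and instantaneous collisions. At finite $V$ we have determined the order of the least cost, in the direction of (1), but not its prefactor. In the opposite direction we have the lower bound (20) and the small-velocity law (13), but no matching construction at every speed.
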